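\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{The b-coloring problem on interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the b-chromatic number of interval graphs. Computing it is NP-hard, even for connected unit interval graphs, and even if we only ask whether it reaches the trivial upper bound $\Delta+1$. The problem was known to be hard on chordal graphs and polynomial on graphs of bounded clique-width, but neither result decides the case of interval graphs or of unit interval graphs. The hardness persists if an additive error of $n^{1-\epsilon}$ is allowed. In contrast, we give a polynomial time approximation scheme for all interval graphs.
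\end{abstract}

\section{Introduction}

An instance of the b-coloring problem consists of a graph $G$ on $n$ vertices and an integer $k$. In a proper coloring of $G$ with $k$ colors, a vertex $v$ is a \emph{b-vertex} if all $k$ colors occur in its closed neighborhood $N[v]$. The task is to find a \emph{b-coloring}, that is, a proper coloring in which every color class contains a b-vertex. The largest $k$ for which this is possible is the \emph{b-chromatic number} $\chi_b(G)$. It is at most $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.

The notion comes from a simple local search for graph coloring~\cite{IM99}. If a color has no b-vertex, then each vertex of that color can be moved to another class, and the color is \emph{suppressed}. The b-colorings are the colorings at which this procedure stops, so $\chi_b(G)$ is the value of its worst local optimum. In an \emph{interval graph} the vertices are intervals of the real line, and two of them are adjacent if they intersect. In a \emph{unit interval graph} all intervals have the same length. Here the vertices can be read as jobs with fixed start and end times, and the colors as machines. Then $\chi_b(G)$ is the largest number of machines in a schedule in which no machine can be emptied by handing its jobs to the others.

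On unit interval graphs the problem can be stated in terms of sequences. These are exactly the graphs whose vertices can be ordered so that every closed neighborhood is consecutive~\cite{Rob71}. For $k=\Delta(G)+1$, a vertex is a b-vertex if and only if its stretch of the sequence contains every color exactly once. Coloring the sequence cyclically achieves this for all vertices of maximum degree at the same time. The whole difficulty is therefore to give $k$ of them \emph{different} colors, possibly by sacrificing some of the others. To our knowledge the complexity of this problem has been open, for unit interval graphs as well as for interval graphs.

\subsection{Related Work}

The b-chromatic number was introduced in~\cite{IM99}, where it was shown to be NP-hard in general and polynomial on trees. Hardness was later established for bipartite graphs~\cite{KTV02}, chordal graphs~\cite{HLS12}, co-bipartite graphs~\cite{BSSV15} and line graphs~\cite{CLMSSS15}. The classes defined by one forbidden induced subgraph have recently been classified in~\cite{AELMMP26}. The closest of these results to ours is the one for chordal graphs. It encodes an arbitrary cubic graph in a split graph, and its instances are in general not interval graphs.

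On the algorithmic side, the problem is polynomial on graphs of girth at least seven~\cite{CLS15} and on every class of bounded clique-width~\cite{JLL21}. The second result subsumes most earlier algorithms. The same paper proves fixed parameter tractability in the number of colors on chordal graphs. Unit interval graphs, however, have unbounded clique-width~\cite{GR00}. Exact values are known for special unit interval graphs, such as the powers of a path~\cite{EK03}. For general graphs, an approximation scheme was ruled out in~\cite{CVV05} and a ratio of $n^{1/4-\epsilon}$ in~\cite{GK13}, both unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Our contribution}

We prove that it is NP-complete to decide whether a connected unit interval graph satisfies $\chi_b=\Delta+1$. This settles the problem for interval graphs too, and hence for strongly chordal graphs and circular-arc graphs. The reduction is from 3-dimensional matching. We then strengthen it and show that, for every $\epsilon>0$, it is NP-hard to separate $\chi_b=\Delta+1$ from $\chi_b\le\Delta+1-n^{1-\epsilon}$. Finally, we show that this gap cannot be widened to a constant factor unless $\mathrm{P}=\mathrm{NP}$, because the problem has a deterministic polynomial time approximation scheme on all interval graphs.

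Several ingredients have precedents. Two overlapping intervals with prescribed color counts are used in~\cite{BKS10} to tie the colors of distant positions together, and our pairs of walls act in the same way. A tight budget that forces every purchased capacity to be used in full appears in the planar flow reductions of~\cite{PS16}. Our dynamic program rounds monotone profiles along a recursive bisection of the line, as is done for unsplittable flow in~\cite{BCES06}, and it describes both sides of a cut by representatives, as in~\cite{BTV13}.

\section{NP-hardness}\label{sec:np}

\begin{theorem}\label{thm:np}
Deciding whether a connected unit interval graph $G$ satisfies $\chi_b(G)=\Delta(G)+1$ is NP-complete.
\end{theorem}

\begin{proof}
A b-coloring can be verified in polynomial time. For the hardness we start from 3-dimensional matching~\cite{GJ79}. An instance has three disjoint sets of size $q$ and distinct triples $S_1,\dots,S_m$, each with one element from every set. The question is whether there is a \emph{perfect matching}, that is, a set of triples covering every element exactly once. We may assume $m\ge q\ge2$. We write $[r]=\{1,\dots,r\}$.

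The plan is as follows. The graph consists of a long sequence of rows, each divided into \emph{stations}. Certain colors, the \emph{tokens}, start in the leftmost station and have to reach prescribed stations by the last row. Tokens can pass from one station to the next only where potential b-vertices are sacrificed, and there are just enough of these to spare.

\paragraph{Numbers.}
Number the elements within each of the three sets from $0$ to $q-1$. If $S_s$ consists of the elements numbered $e_1,e_2,e_3$, let $\rho_s=e_1+qe_2+q^2e_3$. These values are distinct, so we can index the triples such that $\rho_1<\dots<\rho_m$. In any perfect matching they add up to $\rho=q(q^3-1)/2$.

From now on we identify the set of all $u=3q$ elements with $[u]$. Let $D=mq^3+3m+1$. For $s\in[m]$ and $j\in[u]$ define
\[
w(s,j)=D^2+\rho_sD+|S_s\cap\{j,\dots,u\}|,\qquad
\Phi_j=qD^2+\rho D+(u-j+1),
\]
and put $\Phi_{u+1}=0$. Note that $w(s,j)<2D^2\le\Phi_j$ and that $w(s,j)$ is non-increasing in $j$. If $Z\subseteq[m]$ indexes a perfect matching, then $\sum_{s\in Z}w(s,j)=\Phi_j$ for all $j\in[u]$. We need a converse in which the set may depend on $j$.

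\begin{property}\label{p:numbers}
Let $Z_1,\dots,Z_u\subseteq[m]$ and $A_j(r)=\sum_{s\in Z_j\cap[r]}w(s,j)$. Suppose that $A_j(m)=\Phi_j$ for all $j\in[u]$, and that $A_{j+1}(r)\le A_j(r)$ for all $j\in[u-1]$ and $r\in[m]$. Then there is a perfect matching.
\end{property}

\noindent To see this, write
\[
A_j(r)=|Z_j\cap[r]|\,D^2+\Big(\sum_{s\in Z_j\cap[r]}\rho_s\Big)D+\sum_{s\in Z_j\cap[r]}|S_s\cap\{j,\dots,u\}|.
\]
The last two coefficients are smaller than $D$, and so are those of $\Phi_j$. Hence $A_j(m)=\Phi_j$ gives
\begin{equation}\label{eq:digits}
|Z_j|=q,\qquad \sum_{s\in Z_j}\rho_s=\rho,\qquad \sum_{s\in Z_j}|S_s\cap\{j,\dots,u\}|=u-j+1,
\end{equation}
and $A_{j+1}(r)\le A_j(r)$ gives $|Z_{j+1}\cap[r]|\le|Z_j\cap[r]|$. So the $i$-th smallest element of $Z_{j+1}$ is at least the $i$-th smallest element of $Z_j$, for every $i\in[q]$. Since $\rho_s$ is strictly increasing and has the same sum over both sets, $Z_{j+1}=Z_j$. Thus all the sets coincide. Taking differences of the last equation of~\eqref{eq:digits} for consecutive $j$ shows that their triples cover each element exactly once.

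\paragraph{Stations and weights.}
Set
\[
\beta=\sum_{j=1}^u\Phi_j,\quad T=2mu+2,\quad M=2\beta+T+3,\quad C=M\Phi_1,\quad H=T(u+2)(\beta+1).
\]
Let $c_j=jC$. There are $W=c_{u+1}+1$ \emph{columns}, numbered from $1$ to $W$. For $0\le j\le u$, \emph{station} $j$ consists of the columns $c_j+1,\dots,c_{j+1}$. Column $W$ belongs to no station. Let $P$ be the union of the stations $1,\dots,u$. Let $E$ contain the last $M(\Phi_j-\Phi_{j+1})$ columns of station $j$, for each $j\in[u]$. Then exactly $M\Phi_j$ columns of $E$ are larger than $c_j$, and $|E|=C$.

We assign a weight $a(t,i)$ to every row index $t\in\{0,\dots,T+1\}$ and every column $i$. Start with $a(t,c_j)=\beta+1$ for $t\in[T]$ and $j\in[u+1]$, and with weight $0$ elsewhere. Then make two changes.
\begin{itemize}
\item For $s\in[m]$ and $j\in[u]$, call $t=2((s-1)u+j)$ the \emph{transfer row} $(s,j)$. In this row set
\[
a(t,c_j)=w(s,j),\qquad a\big(t,\,c_j-Mw(s,j)\big)=\beta+1.
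\]
The second column lies strictly between $c_{j-1}$ and $c_j$, because $Mw(s,j)<C$.
\item Set $a(0,i)=H$ for $i\in P$, and $a(T,i)=H$ for $i\in E$.
\end{itemize}
All weights other than those of the second item are at most $\beta+1<H$.

\paragraph{Rows and walls.}
The main part of the graph is a sequence of cliques $X_0,Y_0,X_1,Y_1,\dots,Y_T,X_{T+1}$, where
\[
X_t=\{x_{t,i,h}: i\in[W],\ h\in[H]\},\qquad Y_t=\{y_{t,i}: i\in[W]\}.
\]
Let $\eta(x_{t,i,h})$ be $1$ if $h\le a(t,i)$, and $0$ otherwise. Outside its own clique, the vertex $x=x_{t,i,h}$ is adjacent to the vertices
\begin{equation}\label{eq:edges}
y_{t-1,i'}\ \text{ with } i'>i \qquad\text{and}\qquad y_{t,i'}\ \text{ with } i'<i+\eta(x),
\end{equation}
as far as these exist. There are no further edges.

This graph is connected. To see that it is a unit interval graph, let $U=2W+2$, place $y_{t,i}$ at the point $2tU+2i$, and place $x=x_{t,i,h}$ at the point $(2t-1)U+2i+\eta(x)$. Two vertices are then adjacent exactly if their distance is at most $U-1$.

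Let $k=W(H+1)$, and call a vertex \emph{dense} if its closed neighborhood has size $k$. From~\eqref{eq:edges} we get
\begin{align*}
|N[y_{t,i}]|&=W+H(W-i)+a(t,i)+H(i-1)=k-H+a(t,i) &&(0\le t\le T),\\
|N[x_{t,i,h}]|&=WH+(W-i)+(i-1)+\eta(x_{t,i,h})=k-1+\eta(x_{t,i,h}) &&(1\le t\le T).
\end{align*}
A vertex of $X_0$ or $X_{T+1}$ has at most $W-1$ neighbors outside its clique, since $a(0,W)=0$. For $t\in[T]$ and $h\le a(t,i)$, we call $x_{t,i,h}$ a \emph{wall} at $(t,i)$. We have shown the following.

\begin{property}\label{p:dense}
All closed neighborhoods have size at most $k$. The dense vertices are the walls, the vertices $y_{0,i}$ with $i\in P$, and the vertices $y_{T,i}$ with $i\in E$.
\end{property}

\noindent The next property, also immediate from~\eqref{eq:edges}, describes how walls link consecutive rows.

\begin{property}\label{p:walls}
If $x$ is a wall at $(t,i)$ and $x'$ is a wall at $(t,i')$ with $i<i'$, then
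\[
N[x]\setminus N[x']=\{y_{t-1,i+1},\dots,y_{t-1,i'}\},\qquad N[x']\setminus N[x]=\{y_{t,i+1},\dots,y_{t,i'}\}.
\]
\end{property}

\paragraph{Padding.}
There are $CH$ walls at the positions $(T,i)$ with $i\in E$, and at most $T(u+2)(\beta+1)=H$ other walls. So there are at most $WH$ walls. As $|P|+|E|=W-1$, the number $d$ of dense vertices in the main part is less than $k$.

We append $k+\beta-d$ \emph{pads}. A pad consists, in this order, of a clique of size $2$, a \emph{center}, and a clique of size $k-3$. The center is adjacent to all vertices of both cliques. We join $x_{T+1,W,H}$ to the first vertex of the first pad, and the last vertex of each pad to the first vertex of the next one. Call the resulting graph $G$.

Order the main part by position, with $x_{T+1,W,H}$ last, and let the pads follow. All closed neighborhoods are consecutive in this order, so $G$ is a connected unit interval graph. The centers are dense. The other vertices of the pads and $x_{T+1,W,H}$ have closed neighborhoods of size less than $k$. This gives:

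\begin{property}\label{p:budget}
We have $\Delta(G)+1=k$, and $G$ has exactly $k+\beta$ dense vertices.
\end{property}

\paragraph{Counting tokens.}
The last property is a statement about numbers. Think of $g_t(j)$ as the number of tokens of row $t$ in the stations $j,\dots,u$. The hypotheses leave some room, which is needed only in Section~\ref{sec:gap}.

\begin{property}\label{p:flow}
Suppose that sets $Z_1,\dots,Z_u\subseteq[m]$ and reals $g_t(j)$, for $0\le t\le T$ and $j\in[u]$, satisfy:
\begin{enumerate}
\item[(a)] $\sum_{j=1}^u\sum_{s\in Z_j}w(s,j)\le\beta$;
\item[(b)] $g_0(j)\le\beta+1$ and $g_T(j)\ge M\Phi_j-\beta-1$;
\item[(c)] $g_t(j+1)\le g_t(j)$ for $j<u$;
\item[(d)] $g_t(j)-g_{t-1}(j)$ is at most $Mw(s,j)+1$ if $t$ is a transfer row $(s,j)$ with $s\in Z_j$, and at most $1$ for all other $t\in[T]$.
\end{enumerate}
Then there is a perfect matching.
\end{property}

\noindent We check the hypotheses of Property~\ref{p:numbers}. Summing (d) over all rows and using (b) gives
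\[
M(\Phi_j-A_j(m))\le2\beta+2+T<M.
\]
By integrality $A_j(m)\ge\Phi_j$, and by (a) equality holds for every $j$. Now let $r\in[m]$ and $t=2ru$. The transfer rows up to row $t$ are those with $s\le r$. Summing (d) over the rows up to $t$ for $j$, and over the remaining rows for $j+1$, gives
\[
g_t(j)\le MA_j(r)+\beta+1+t,\qquad g_t(j+1)\ge MA_{j+1}(r)-\beta-1-(T-t).
\]
With (c) we obtain $M(A_{j+1}(r)-A_j(r))<M$, so $A_{j+1}(r)\le A_j(r)$. This proves Property~\ref{p:flow}.

\medskip
All parameters are bounded by a polynomial in $m$, so $G$ can be built in polynomial time. By Property~\ref{p:budget}, the theorem follows from the next claim.

\begin{claim}\label{c:main}
The graph $G$ has a b-coloring with $k$ colors if and only if there is a perfect matching.
\end{claim}

Take a b-coloring with $k$ colors and \emph{select} one b-vertex of each color. Selected vertices are dense, so exactly $\beta$ dense vertices are not selected. In particular, there is a selected wall at every position $(t,i)$ with $t\in[T]$ and $a(t,i)>\beta$. Let $Z_j$ be the set of those $s$ for which the transfer row $(s,j)$ has no selected wall in column $c_j$. Then (a) holds.

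Call a color a \emph{token} if its selected vertex lies in $Y_T$. Let $G_t(i)$ be the number of vertices among $y_{t,i+1},\dots,y_{t,W-1}$ whose color is a token, and put $g_t(j)=G_t(c_j)$. Condition (c) is clear. The vertices counted by $g_0(j)$ are dense and cannot be selected, so $g_0(j)\le\beta$. Of the $M\Phi_j$ vertices $y_{T,i}$ with $i\in E$ and $i>c_j$, all but at most $\beta$ are selected. This gives (b).

For (d), note that every row $t\in[T]$ has a selected wall in column $c_{u+1}=W-1$. The closed neighborhood of a selected vertex contains each color exactly once. So Property~\ref{p:walls} implies
\begin{equation}\label{eq:conserve}
G_t(i)=G_{t-1}(i)\quad\text{whenever there is a selected wall at }(t,i).
\end{equation}
This applies to $i=c_j$, unless $t$ is a transfer row $(s,j)$ with $s\in Z_j$. In that case it applies to $i=c_j-Mw(s,j)$, and
\begin{equation}\label{eq:transfer}
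g_t(j)\le G_t(i),\qquad G_{t-1}(i)\le g_{t-1}(j)+Mw(s,j).
\end{equation}
Hence (d) holds, and Property~\ref{p:flow} yields a perfect matching.

\smallskip
For the other direction, let $Z$ index a perfect matching. For all $s\in Z$ and $j\in[u]$ we \emph{sacrifice} the walls in column $c_j$ of the transfer row $(s,j)$. These are $\sum_j\Phi_j=\beta$ vertices. We shall turn the other $k$ dense vertices into b-vertices of distinct colors.

Split the colors into a first palette of size $WH$ and a second palette of size $W$. Each $X_t$ will use every color of the first palette once, and each $Y_t$ every color of the second palette once. Any such coloring of the main part is proper.

There are at most $WH$ walls, so we can color $X_1,\dots,X_T$ such that no two walls share a color. Give $x_{0,i,h}$ the color of $x_{1,i,h}$, and give $x_{T+1,i,h}$ the color of $x_{T,i,h}$. A dense vertex $y_{t,i}$ has $t\in\{0,T\}$. It is adjacent to all of $X_t$ in the columns from $i$ on, and to all of $X_{t+1}$ in the columns before $i$. Therefore it is a b-vertex.

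A wall at $(t,i)$ is a b-vertex if $Y_{t-1}$ and $Y_t$ carry the same set of colors in their first $i$ columns. We color $Y_0$ arbitrarily and call the $C$ colors in its station $0$ tokens. We obtain the coloring of $Y_t$ from that of $Y_{t-1}$ as follows.
\begin{itemize}
\item If $t$ is odd, permute the colors inside each station so that its tokens occupy its last columns.
\item If $t$ is a transfer row $(s,j)$ with $s\in Z$, exchange the colors in the last $Mw(s,j)$ columns of station $j-1$ with those in the first $Mw(s,j)$ columns of station $j$.
\item Otherwise, copy the colors.
\end{itemize}
No color crosses a wall that has not been sacrificed. So all these walls are b-vertices.

By induction, each exchange moves exactly $Mw(s,j)$ tokens from station $j-1$ to station $j$, and none in the opposite direction. Indeed, station $j-1$ holds at least that many tokens beforehand. For $j=1$ this follows from $\sum_{s\in Z}Mw(s,1)=C$, and for $j>1$ the station has just received $Mw(s,j-1)\ge Mw(s,j)$ tokens. As there are only $C$ tokens, station $j$ holds at most $C-Mw(s,j)$. In both stations the preceding odd row has put the tokens last, so the exchange acts as stated.

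In the end station $0$ holds no tokens, and station $j\ge1$ holds $M(\Phi_j-\Phi_{j+1})$. After the odd row $T-1$ the tokens occupy exactly the columns of $E$. Thus the dense vertices of $Y_T$ carry tokens, while those of $Y_0$ do not. We have found $d-\beta$ b-vertices of distinct colors in the main part.

It remains to give the other $k+\beta-d$ colors to the centers. Going from left to right, we complete each pad so that it uses all $k$ colors and its first vertex differs in color from its predecessor. The result is a b-coloring of $G$ with $k$ colors.
\end{proof}

\section{Gap hardness}\label{sec:gap}

Theorem~\ref{thm:np} separates $\chi_b=k$ from $\chi_b\le k-1$. We now enlarge this gap. With fewer than $\Delta+1$ colors, the neighborhood of a b-vertex may repeat some colors, so a few tokens can leak through every wall. The room left in Property~\ref{p:flow} absorbs this leak.

Let $G$ be the graph of Section~\ref{sec:np} and let $\sigma$ be a positive integer. Replace every interval in a unit interval representation of $G$ by $\sigma$ identical \emph{copies}. This gives a connected unit interval graph $G^\sigma$ with $\Delta(G^\sigma)+1=\sigma k$.

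\begin{theorem}\label{thm:gap}
For every fixed $\epsilon>0$, it is NP-hard to distinguish connected unit interval graphs on $n$ vertices with $\chi_b=\Delta+1$ from those with $\chi_b\le\Delta+1-n^{1-\epsilon}$.
\end{theorem}

\begin{proof}
If there is a perfect matching, take the b-coloring of Claim~\ref{c:main} and split every color into $\sigma$ colors, one for each copy. This shows $\chi_b(G^\sigma)=\sigma k$.

Now suppose that $G^\sigma$ has a b-coloring with more than $\sigma(k-1)$ colors. We show that there is a perfect matching. Select one b-vertex of each color. A copy of a vertex that is not dense has a closed neighborhood of size at most $\sigma(k-1)$, so it is not selected. Hence fewer than $\sigma(\beta+1)$ copies of dense vertices are left unselected. In particular, a copy of a wall is selected at every position $(t,i)$ with $t\in[T]$ and $a(t,i)>\beta$.

Let $Z_j$ be the set of those $s$ for which no copy of a wall in column $c_j$ of the transfer row $(s,j)$ is selected. Then $\sigma\sum_j\sum_{s\in Z_j}w(s,j)<\sigma(\beta+1)$, which gives condition (a) of Property~\ref{p:flow}. Call a color a token if its selected vertex is a copy of a vertex of $Y_T$. Let $G_t(i)$ be the number of copies of $y_{t,i+1},\dots,y_{t,W-1}$ whose color is a token, divided by $\sigma$, and put $g_t(j)=G_t(c_j)$. Condition (c) is clear. Condition (b) follows as before from the bound on the number of unselected copies.

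The closed neighborhood of a selected vertex has $\sigma k$ vertices and contains all colors. So the number of its vertices that carry a token is at least the number of tokens, and exceeds it by less than $\sigma$. By Property~\ref{p:walls}, equation~\eqref{eq:conserve} therefore holds up to an error smaller than $1$. The inequalities~\eqref{eq:transfer} are unchanged, so (d) holds. Property~\ref{p:flow} now gives a perfect matching.

Thus $\chi_b(G^\sigma)\le\sigma k-\sigma$ if there is no perfect matching. Take $\sigma=|V(G)|^{\lceil1/\epsilon\rceil}$. Then $G^\sigma$ has polynomial size, and its order $n=\sigma|V(G)|$ satisfies $\sigma\ge n^{1-\epsilon}$.
\end{proof}

\section{Approximation scheme}

We turn to arbitrary interval graphs. We first show that a b-coloring can be recovered from a partition of the vertices into three sets that satisfies certain counting conditions. We then show that it is enough to satisfy these conditions approximately, and that this can be done in polynomial time. The notation of this section is independent of the previous ones.

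Let $G$ have vertex set $V$ and clique number $\omega$. In polynomial time we can represent each $v\in V$ by an interval $[l(v),r(v)]$ such that the $2n$ endpoints are $1,\dots,2n$. We identify $v$ with its interval. A \emph{point} is an element of $[2n]$. A \emph{segment} is a closed interval whose ends are points, possibly equal. For $S\subseteq V$ and a segment $J$, let $S(J)$ be the number of members of $S$ that meet $J$. In particular $V(v)=|N[v]|$.

Suppressing a color that has no b-vertex preserves the b-vertices of all other colors. So a proper coloring in which $t$ colors have b-vertices can be turned into a b-coloring with at least $t$ colors in polynomial time.

We need two elementary facts about intervals. Both proofs use standard arguments; for the use of edge colorings in the second one, compare~\cite{AHLMS11}.

\begin{lemma}\label{l:greedy}
Suppose that no point lies in more than $p$ members of a family of segments. Then one can find in polynomial time a proper coloring of the family with $p$ colors such that every segment meeting at least $p$ members meets all colors.
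\end{lemma}

\begin{proof}
Process the members by increasing left end. Always use a color whose latest member ends earliest, where unused colors come first. If that member met the new one, the left end of the new one would lie in $p+1$ members. So the coloring is proper.

Suppose that a segment $J$ meets no member of color $c$. Whenever a member meeting $J$ is processed, either $c$ is unused or its latest member ends before $J$. The same is then true of the chosen color. So the members meeting $J$ have distinct colors, and there are at most $p-1$ of them.
\end{proof}

\begin{lemma}\label{l:balance}
For every positive integer $d$, any $S\subseteq V$ can be partitioned in polynomial time into sets $S_1,\dots,S_d$ with $|S_i(J)-S(J)/d|\le2$ for all $i$ and all segments $J$.
\end{lemma}

\begin{proof}
Cut the sorted left ends of $S$ into blocks of size $d$, the last of which may be smaller. Do the same with the right ends. Regard each member of $S$ as an edge between the blocks of its two ends. By K\H{o}nig's theorem, this bipartite multigraph has a proper edge coloring with $d$ colors. Each color occurs once in every full block. So in every prefix of either order, its count is within $1$ of a $1/d$ fraction. Finally, $S(J)$ is the number of left ends up to $\max J$ minus the number of right ends before $\min J$, and likewise for $S_i$.
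\end{proof}

A \emph{labeling} is a partition $(L,B,R)$ of $V$. The set $B$ is meant to contain one b-vertex of each color. The sets $L$ and $R$ are meant to contain the vertices to the left and to the right of the chosen b-vertex of their own color. For a labeling and a segment $J$, define
\[
\varphi(J)=L(J)+B([1,\max J]),\qquad \psi(J)=V(J)-\varphi(J).
\]

\begin{lemma}\label{l:label}
Suppose that a labeling with $B\neq\emptyset$ and integers $p,p'$ satisfy
\begin{equation}\label{eq:label}
\begin{aligned}
\varphi(x)&\le p, &\psi(x)&\le p' &&\text{for all points }x,\\
\varphi(v)&\ge p, &\psi(v)&\ge p' &&\text{for all }v\in B.
\end{aligned}
\end{equation}
Then a b-coloring with at least $|B|$ colors can be found in polynomial time. Conversely, a b-coloring with $k$ colors gives a labeling with $|B|=k$ that satisfies~\eqref{eq:label} for $p=k$ and $p'=0$.
\end{lemma}

\begin{proof}
Consider the two families
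\[
\mathcal L=L\cup\{[l(b),2n]:b\in B\},\qquad \mathcal R=R\cup\{[1,r(b)]:b\in B\}.
\]
A segment $J$ meets $\varphi(J)$ members of $\mathcal L$. It meets both extensions of a vertex $b\in B$ if it meets $b$, and exactly one of them otherwise. So it meets $\psi(J)+|B|$ members of $\mathcal R$.

By~\eqref{eq:label} and Lemma~\ref{l:greedy}, we can properly color $\mathcal L$ with $p$ colors and $\mathcal R$ with $p'+|B|$ other colors, such that every $v\in B$ meets all colors in both families. Within each family the extensions intersect, so they have distinct colors. For each $b\in B$, merge the colors of its two extensions and give the merged color to $b$. The members of $L$ with this color lie to the left of $b$, and those of $R$ lie to the right. So we obtain a proper coloring of $G$.

Let $v\in B$. Every color that was not merged occurs in $N[v]$. So does the color of any $b\in B$ that meets $v$. If $b$ lies to the right of $v$, then $[l(b),2n]$ misses $v$, so $v$ meets a member of $L$ with the color of $b$. The case of $b$ to the left of $v$ is symmetric. Hence $B$ consists of b-vertices of distinct colors, and we finish by suppressing colors.

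For the converse, define $L,B,R$ according to their intended meaning, and give each extension the color of its vertex. Then $\mathcal L$ and $\mathcal R$ are properly colored with $k$ colors. Every vertex of $G$ is contained in a member of the same color in each family. So in each family a point meets at most $k$ members, and a b-vertex meets at least $k$. This is~\eqref{eq:label} with $p=k$ and $p'=0$.
\end{proof}

From now on fix $\epsilon$ such that $1/\epsilon\ge3$ is an integer. For an integer $k$ let
\[
\delta=\epsilon^2k/8,\qquad K=4k/\epsilon.
\]

\begin{definition}\label{d:near}
A labeling is \emph{nearly feasible} for $k$ if $|B|=k$, every $v\in B$ has $V(v)\ge k$, and
\begin{align*}
\varphi(x)&\le k+\delta, &\psi(x)&\le\delta &&\text{for all points }x,\\
\varphi(v)&\ge k-\delta, &\psi(v)&\ge-\delta &&\text{for all $v\in B$ with }V(v)\le K.
\end{align*}
\end{definition}

\noindent The errors can be repaired if the cliques are noticeably smaller than $k$.

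\begin{lemma}\label{l:repair}
Let $k\ge100/\epsilon^2$ and $\omega\le(1-\epsilon)k$. From a nearly feasible labeling one can compute a b-coloring with at least $(1-2\epsilon)k$ colors in polynomial time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:balance} with $d=2/\epsilon$ to each of $L$, $B$ and $R$. Define a new labeling by
\[
L'=(L\setminus L_2)\cup B_1\cup R_1,\qquad B'=B\setminus(B_1\cup B_2),\qquad R'=V\setminus(L'\cup B').
\]
For every segment $J$, the number $L'(J)$ is within $6$ of $(1-\epsilon)L(J)+\frac\epsilon2V(J)$, and $B'(J)$ is within $4$ of $(1-\epsilon)B(J)$. So, up to an error of at most $10$ in each line, the functions of the new labeling satisfy
\begin{equation}\label{eq:mix}
\begin{aligned}
\varphi'(J)-(1-\epsilon)k&\approx(1-\epsilon)(\varphi(J)-k)+\tfrac\epsilon2V(J),\\
\psi'(J)&\approx(1-\epsilon)\psi(J)+\tfrac\epsilon2V(J).
\end{aligned}
\end{equation}

If $J$ is a point, then $\frac\epsilon2V(J)\le\frac\epsilon2k-4\delta$. So both left-hand sides of~\eqref{eq:mix} are at most $\frac\epsilon2k-3\delta+10$. If $J\in B'$, then both are at least $\frac\epsilon2k-\delta-10$. For $V(J)\le K$ this follows from Definition~\ref{d:near}. For $V(J)>K$ it follows from $\varphi(J)\ge0$, $\psi(J)\ge-k$ and $\frac\epsilon2V(J)>2k$.

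The second bound exceeds the first by $2\delta-20\ge5$. So there are integers $p,p'$ such that $p-(1-\epsilon)k$ and $p'$ lie between the two bounds. With these values the new labeling satisfies~\eqref{eq:label}. Since $|B'|\ge(1-\epsilon)k-4\ge(1-2\epsilon)k$, Lemma~\ref{l:label} completes the proof.
\end{proof}

It remains to find a nearly feasible labeling. We isolate the search in a lemma that does not mention colors. A \emph{test} is a segment $J$ with $V(J)\le K$, together with a nonempty interval of permitted values. A set $S\subseteq V$ \emph{passes} the test \emph{with tolerance} $t$ if $S(J)$ is within $t$ of a permitted value.

\begin{lemma}\label{l:search}
Let $\gamma$ and $\kappa$ be constants, and let $\lambda\ge K/\kappa$. Suppose we are given at most $3n$ tests, and that $V$ and the set of tests are each partitioned into at most $\gamma$ classes. Then one can compute in polynomial time a list of subsets of $V$ that contains, for every $S^*\subseteq V$, a set $S$ with the following properties.
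\begin{itemize}
\item $S$ and $S^*$ have the same number of members in every class of $V$.
\item In every class of tests, $S$ passes at least as many tests with tolerance $\lambda$ as $S^*$ passes with tolerance $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a binary tree of ranges with root $[1,2n]$. A nonempty range $[a,b]$ has the \emph{center} $z=\lfloor(a+b)/2\rfloor$ and the children $[a,z-1]$ and $[z+1,b]$. Empty ranges are leaves and have height $0$. Let $h_0=O(\log n)$ be the height of the root, and put
\[
\theta=1+\lfloor\lambda/(10\gamma h_0)\rfloor,\qquad e=2\gamma(\theta-1).
\]
Then $5h_0e\le\lambda$ and $K/\theta=O(\log n)$.

\paragraph{Signatures.}
Let $S\subseteq U\subseteq V$. For each class $\tau$ of $V$, order $U\cap\tau$ in two ways: by increasing left end and by decreasing right end. The \emph{signature} of $S$ in $U$ records $|S\cap\tau|$ for each $\tau$. For each of the orders, it also records $\lfloor|S\cap Q|/\theta\rfloor$ for every prefix $Q$ whose length is a multiple of $\theta$ and at most $K$. Along one order these numbers start at $0$ and grow in steps of $0$ or $1$. So there are at most $((n+1)4^{K/\theta})^\gamma$ signatures, which is polynomial in $n$.

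Prescribing a signature imposes, within each class, integral bounds on the number of members of $S$ in the sets of two chains. The incidence matrix of the union of two laminar families is totally unimodular~\cite[Chapter~41]{Sch03}. Hence linear programming finds a set with a given signature if there is one. Let $\mathcal N(U)$ contain one subset of $U$ for every signature that occurs.

Call a test $J$ \emph{one-sided} for $U$ if no member of $U$ lies entirely to its left, or no member lies entirely to its right. In that case the members of $U\cap\tau$ that meet $J$ form a prefix of one of the two orders, of length at most $K$. On such a prefix the counts of two sets with equal signatures differ by at most $2(\theta-1)$. Therefore
\begin{equation}\label{eq:sig}
|S(J)-S'(J)|\le e\quad\text{if $S,S'$ have the same signature in $U$ and $J$ is one-sided for $U$.}
\end{equation}

\paragraph{The lists.}
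For a range $I$, let $V_I$ be the set of vertices contained in $I$. We compute a list $\mathcal F_I$ of subsets of $V_I$, starting with $\{\emptyset\}$ at the leaves.

Let $I=[a,b]$ have height $h\ge1$, center $z$ and children $I_1,I_2$. Let $U^0$ be the set of members of $V_I$ that contain $z$. Then $V_I$ is the disjoint union of $U^0$, $V_{I_1}$ and $V_{I_2}$. Split $V\setminus V_I$ into $U^-=\{v:l(v)<a\}$ and the rest $U^+$. Observe the following.
\begin{itemize}
\item Every test is one-sided for $U^0$.
\item Every test contained in $I$ is one-sided for $U^-$ and for $U^+$.
\item Every test not contained in $I$ is one-sided for $V_I$.
\end{itemize}

A \emph{candidate} is a union of one set from each of $\mathcal N(U^0)$, $\mathcal F_{I_1}$ and $\mathcal F_{I_2}$. A \emph{context} is a union of one set from each of $\mathcal N(U^-)$ and $\mathcal N(U^+)$. The \emph{score} of a candidate $S$ in a context $O$ lists, for each class of tests, how many tests contained in $I$ are passed by $S\cup O$ with tolerance $(5h-2)e$. For each context, each signature in $V_I$ and each score, we put one matching candidate into $\mathcal F_I$, if there is any. The sizes of all lists are bounded by one polynomial, so the computation takes polynomial time.

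\paragraph{Correctness.}
Fix $S^*$. For a range $I$ of height $h$, write $O^*=S^*\setminus V_I$. We show by induction that some $S\in\mathcal F_I$ has the following properties.
\begin{enumerate}
\item[(i)] $S$ and $S^*\cap V_I$ have the same number of members in every class of $V$.
\item[(ii)] $|S(J)-(S^*\cap V_I)(J)|\le2he$ for every test $J\not\subseteq I$.
\item[(iii)] In every class of tests, $S\cup O^*$ passes at least as many tests $J\subseteq I$ with tolerance $5he$ as $S^*$ does with tolerance $0$.
\end{enumerate}
At the root this is the lemma, and at the leaves it is trivial. For the induction step, let $S_1,S_2$ be the sets obtained for the children, and let $S_0\in\mathcal N(U^0)$ have the signature of $S^*\cap U^0$. The candidate $S'=S_0\cup S_1\cup S_2$ satisfies (i).

A test $J\not\subseteq I$ is disjoint from one child if $z\notin J$, and contains one child if $z\in J$. That child contributes no error, in the second case by (i). So $S'$ satisfies (ii) with the bound $2(h-1)e+e$.

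A test contained in one child meets no vertex contained in the other. Replacing $S^*\cap U^0$ by $S_0$ changes its count by at most $e$, so for such tests the tolerance grows from $5(h-1)e$ to $(5h-4)e$. For a test $J\subseteq I$ containing $z$, (ii) for the children and~\eqref{eq:sig} give
\[
|(S'\cup O^*)(J)-S^*(J)|\le4(h-1)e+e\le(5h-4)e.
\]
So $S'$ satisfies (iii) with tolerance $(5h-4)e$.

Let $O$ be the context whose two parts have the signatures of $S^*\cap U^-$ and $S^*\cap U^+$. By~\eqref{eq:sig}, $|O(J)-O^*(J)|\le2e$ for all tests $J\subseteq I$. The list $\mathcal F_I$ contains a set $S$ with the same signature as $S'$ and the same score in $O$. The equal signatures give (i) and (ii). For (iii), the required numbers of tests are passed by $S'\cup O$ with tolerance $(5h-2)e$. By the equal scores the same holds for $S\cup O$, and hence for $S\cup O^*$ with tolerance $5he$.
\end{proof}

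\begin{theorem}\label{thm:ptas}
The b-chromatic number has a polynomial time approximation scheme on interval graphs.
\end{theorem}

\begin{proof}
Let $k=\chi_b(G)$. We compute a b-coloring with at least $(1-2\epsilon)k$ colors. The algorithm tries all values of $k$ and all values of the data guessed below, and returns the best b-coloring it finds. We analyze the run in which all guesses are right.

If $\omega>(1-\epsilon)k$, a proper coloring with $\omega$ colors suffices, since none of its colors can be suppressed. If $k<100/\epsilon^2$, we use the dynamic program of~\cite{JLL21}, which solves the b-coloring problem in time $2^{O(\mathrm{tw}\cdot k)}n$ on graphs of treewidth $\mathrm{tw}$. Here $\mathrm{tw}=\omega-1<k$, and tracing back its tables gives the coloring. In the remaining case Lemma~\ref{l:repair} applies, so it is enough to find a nearly feasible labeling.

Let $(L^*,B^*,R^*)$ be the labeling that Lemma~\ref{l:label} derives from an optimal b-coloring, and let $\varphi^*$ be its function. We have $V(x)\le\varphi^*(x)\le k$ for all points $x$, and $k\le\varphi^*(v)\le V(v)$ for all $v\in B^*$. Put $\lambda=\delta/4$, so that $\lambda>3$ and $K/\lambda=128/\epsilon^3$.

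\paragraph{Guessing.}
Cut $[2n]$ into $O(1/\epsilon^2)$ consecutive \emph{zones}, each containing at most $\lambda$ endpoints of members of $B^*$. The \emph{type} of a vertex is the pair of zones of its two ends. Let $m_\tau$ be the number of members of $B^*$ of type $\tau$. We guess the zones and the numbers $m_\tau$, for which there are polynomially many possibilities. They determine, for each point $x$, the number $f(x)$ of members of $B^*$ whose left end lies in a zone before that of $x$. Every set $B$ with exactly $m_\tau$ members of each type $\tau$ satisfies
\begin{equation}\label{eq:f}
f(x)\le B([1,x])\le f(x)+\lambda.
\end{equation}

\paragraph{Tests.}
The tests are all points and all vertices $v$ with $k\le V(v)\le K$. The permitted values of a test $J$ are those between
\[
\min\{k,V(J)\}-f(\max J)-\lambda\qquad\text{and}\qquad\max\{k,V(J)\}-f(\max J).
\]
The points form one class of tests. The other tests, and the set $V$, are partitioned by type. By~\eqref{eq:f}, the set $L^*$ passes with tolerance $0$ all points and all tests that belong to $B^*$.

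Call a vertex $v$ \emph{eligible} for a set $S$ if $V(v)>K$, or if $v$ is a test that $S$ passes with tolerance $\lambda$. Apply Lemma~\ref{l:search} and consider $S^*=L^*$. It shows that by scanning the list we find a set $S$ with three properties:
\begin{itemize}
\item $S$ passes all points with tolerance $\lambda$;
\item each type $\tau$ has at least $m_\tau$ vertices that are eligible for $S$;
\item each type $\tau$ has at least $m_\tau$ vertices outside $S$, because $L^*\cap B^*=\emptyset$.
\end{itemize}

\paragraph{The labeling.}
Let $B$ consist of $m_\tau$ eligible vertices of each type $\tau$. Then $|B|=k$, and $V(v)\ge k$ for all $v\in B$. By the third property, we can assign to the members of $B\cap S$ distinct partners outside $B\cup S$, each of the same type as the member it is assigned to. Let $L$ be obtained from $S$ by replacing each member of $B\cap S$ by its partner, and let $R=V\setminus(L\cup B)$.

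Suppose that a segment $J$ meets exactly one of a vertex $v\in B\cap S$ and its partner. Then $l(v)$ lies in the zone of $\max J$, or $r(v)$ lies in the zone of $\min J$. This happens for at most $2\lambda$ members of $B$. So $|L(J)-S(J)|\le2\lambda$, and $L$ passes with tolerance $3\lambda$ all points and all tests that belong to $B$. For each of these tests $J$, inequality~\eqref{eq:f} gives
\[
\min\{k,V(J)\}-4\lambda\le\varphi(J)\le\max\{k,V(J)\}+4\lambda.
\]
We have $4\lambda=\delta$, and $V(x)\le k\le V(v)$ for all points $x$ and all $v\in B$. So these are the inequalities of Definition~\ref{d:near}, and $(L,B,R)$ is nearly feasible.
\end{proof}

\end{document}
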